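# The sharp Morrey range for strong solutions of Itô equations with singular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which critical and subcritical Morrey conditions on $b$ guarantee a strong solution of $dX=b(X)\,dt+dW$ in $\mathbb R^d$, $d\ge2$. The answer comes from two explicit time-independent counterexamples. The first is a spiral vortex of arbitrarily small norm in $L^2(\mathbb R^2)$. It shows that Krylov's theorem for $L^d$ drifts fails for $d=2$, and that the critical Morrey theory fails at the exponent $2$ in every dimension. The second is divergence free, belongs to the Kato class, and lies in every subcritical Morrey space with exponent less than $2$. In both examples the weak solution is unique, and there is no strong solution from any point on any time interval.

## 1. Introduction

Let $d\ge2$ and consider
$$X_t=x+\int_0^t b(X_s)\,ds+W_t. \tag{1}$$
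A *solution* is a continuous adapted process $X$, on a filtered probability space carrying a Brownian motion $W$, such that $\int_0^t|b(X_s)|\,ds<\infty$ a.s. and (1) holds. It is *strong on $[0,T]$* if it is adapted there to the completed filtration of $W$.

We call (1) *weakly well posed* if for every $x$ there is a solution and its law is unique. We call (1) *nowhere strongly solvable* if no solution, from any $x$, is strong on any interval $[0,T]$ with $T>0$.

The Morrey norms are
$$\|b\|_{q,\beta}=\sup_{x,\ r\le1}\ r^\beta\Big(\frac1{|B_r|}\int_{B_r(x)}|b|^q\Big)^{1/q},\qquad 1\le q<\infty,\quad 0<\beta\le1 .$$
The case $\beta=1$ is critical for the scaling of (1), and $\beta<1$ is subcritical.

### Known results

*The PDE theory and the weak theory work for every $q>1$.* Krylov [K1] solved the associated parabolic equations in $W^{1,2}_p$, $1<p<q$, when the critical Morrey norm is small. For $d\geq3$ and the same drifts, weak solutions, unique in suitable classes, were constructed by Kinzebulatov and Semënov [KS] and, with time dependence, by Kinzebulatov [Ki]. Bass and Chen [BC] proved weak existence and uniqueness in the Kato class, defined by
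$$\lim_{r\to0}\sup_x\int_{B_r(x)}|b(y)|\,|x-y|^{1-d}dy=0 .$$

*The strong theory stops at the exponent $2$.* After the work of Zvonkin [Z], Veretennikov [V] and Krylov–Röckner [KR], Krylov [K2] obtained strong solutions for $b\in L^d$, $d\ge3$. Röckner and Zhao [RZ] treated critical time-dependent drifts. On the Morrey scale the best results are the following.

* **(A)** For $d\ge3$, a strong solution exists from every point if $\|b\phi\|_2^2\le\delta\|\nabla\phi\|_2^2+C\|\phi\|_2^2$ for all $\phi\in C_c^\infty$, with $\delta\le\delta(d)$. This is due to Kinzebulatov and Madou [KM]; see also [BK, Theorem 2] and [LZ]. By the Fefferman–Phong inequality it covers small $\|b\|_{q,1}$ with $q>2$. Krylov's Morrey theory [K3, K4] also allows variable diffusion.
* **(B)** For $d\ge2$, a unique strong solution exists from every point if $\|b\|_{2,\beta}<\infty$ for some $\beta<1$ (Yang and Zhang [YZ, §2]).

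Two recent papers give drifts with a unique weak solution and no strong solution. Hess-Childs and Rowan [HR] do so in $L^\infty_tC^{-\alpha}_x$. Luo and Zhao [LZ] do so in $L^\infty_tL^d_x$, with a drift of large norm. Both examples depend on time. To my knowledge, strong solvability was undecided for small Morrey drifts with $q\le2$ outside (B), for the Kato class, and for $L^2(\mathbb R^2)$.

### New results

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

**Theorem 1.** *Let $d=2$, $a\ge2$, $K\in\mathbb R$, and let $\rho>0$ be small enough, depending on $a$ and $K$. Put $b(0)=0$ and*
$$b(x)=\vartheta(|x|/\rho)\,\frac{-a\,x+K\,x^\perp}{|x|^2\log(1/|x|)},\qquad x^\perp=(-x_2,x_1).$$
*Then $\|b\|_{L^2}^2\le2\pi(a^2+K^2)/\log(1/\rho)$, and (1) is weakly well posed.*

1. *If $|K|>a$, then (1) is nowhere strongly solvable.*
2. *If $|K|<a$, then pathwise uniqueness holds and every solution is strong.*

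Thus the $L^d$ theorem is false in the plane. The choices $(a,K)=(2,3)$ and $(3,2)$ give the same $|b|$ and opposite answers. There is no conflict with results of type (A), because the form bound $\delta$ of this drift does not decrease with $\rho$.

**Theorem 2.** *Let $d=2$ and $0\le\varphi\in C_c^\infty(0,1)$, $\varphi\not\equiv0$. Put $k_n=\lfloor\sqrt n\rfloor$ and*
$$f_n(y)=(n2^{k_n})^{1/2}\sum_{j\in\mathbb Z}\varphi(2^ny-j2^{k_n}),\qquad f=\sum_{n\ge1}f_n,\qquad b(x)=\big(f(x_2),f(x_1)\big),$$
*with $f=0$ on the null set where the series diverges. Then $b$ is periodic and divergence free, and $\|b\|_{q,\beta}<\infty$ for all $q<2$ and all $\beta>0$. In particular $b$ is in the Kato class. Equation (1) is weakly well posed and nowhere strongly solvable.*

So the Bass–Chen solutions need not be strong. Together with (A) and (B), the two examples give a complete classification.

**Theorem 3.** *Let $d\ge2$, $1\le q<\infty$ and $0<\beta\le1$. The following are equivalent.*

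1. *For some $\varepsilon>0$, equation (1) has a strong solution on $[0,1]$ from every point whenever $\|b\|_{q,\beta}\le\varepsilon$.*
2. *Either $q>2$, or $q=2$ and $\beta<1$.*

*In all other cases there are drifts of arbitrarily small norm for which (1) is weakly well posed and nowhere strongly solvable.*

Since the examples are time independent, they also lie in the corresponding parabolic Morrey classes of [K1, Ki].

### Method

We show that two solutions with the same noise separate in a time that stays bounded as their initial distance tends to zero. This is the mechanism of rough Kraichnan flows [LR]. Multiscale shears were used in [HR], and positive Lyapunov exponents in [LZ].

Our drifts have no time dependence, so the fast fluctuations must come from the Brownian motion itself. We remove the drift by Zvonkin's change of variables [Z]. We then average the stretching rate of the difference of the two solutions over their common motion, using explicit correctors.

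## 2. Preliminaries

Until Section 5 we take $d=2$. Write $L=\frac12\Delta+b\cdot\nabla$. The kernel $R_\lambda$ of $(\lambda-\frac12\Delta)^{-1}$ satisfies $|\nabla^jR_\lambda(x)|\le C|x|^{-j}e^{-\sqrt\lambda|x|}$ for $j=1,2$.

A *pair* $(X,Y)$ consists of two solutions on one filtered space with the same $W$. We say that $\mathrm{PU}(x,T)$ holds if every pair started from $(x,x)$ coincides on $[0,T]$. We use three standard facts.

* **(F1)** If there are solutions from $x$ and from $y$, there is a pair from $(x,y)$. If pathwise uniqueness holds, every solution is strong [YW].
* **(F2)** If the law is unique and some solution from $x$ is strong on $[0,T]$, then $\mathrm{PU}(x,T)$ holds [C]. Indeed, $W$ is a functional of $X$, so the law of $(X,W)$ is unique. Every solution is then the same functional of $W$ on $[0,T]$.
* **(F3)** Suppose that for all $x$, all $g\in C_c^\infty$ and all large $\lambda$, the number $E\int_0^\infty e^{-\lambda t}g(X_t)\,dt$ is the same for all solutions from $x$. Then the law is unique. This is the conditioning argument of [SV, §6.2].

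**Lemma 4.** *Let $b_k$ be bounded smooth fields and put $b_\infty=b$. Let $g_k:\mathbb R^2\to[0,\infty]$ be lower semicontinuous, with $|b_j-b_k|\le g_k$ for $k\le j\le\infty$. Suppose that for all $R,T$,*
$$\varepsilon_k:=\sup E\int_0^Tg_k(X_t)\,dt\to0\qquad(k\to\infty),$$
*where the supremum is over all solutions with $|X_0|\le R$ and any drift $b_j$, $j\le\infty$. Then:*

1. *Equation (1) has a solution from every point.*
2. *If $\mathrm{PU}(x,T)$ holds and $(X^n,Y^n)$ are pairs from $(x,y_n)$ with $y_n\to x$, then $\sup_{t\le T}|X^n_t-Y^n_t|\to0$ in probability.*

*Proof.* Let $X^n$ be solutions with drifts $b_{j_n}$, where $j_n\to\infty$ or $j_n=\infty$, and with convergent starting points. For $j_n\ge k$,
$$E\sup_{t\le T}\Big|X^n_t-X^n_0-W^n_t-\int_0^tb_k(X^n_s)\,ds\Big|\le E\int_0^Tg_k(X^n_t)\,dt\le\varepsilon_k .$$
Since $b_k$ is bounded, the laws are tight. Both functionals are lower semicontinuous on path space, so both expectations are at most $\varepsilon_k$ for any weak limit. Letting $k\to\infty$ shows that the limit solves (1). This proves part 1.

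For pairs, the increments of $W$ remain independent of the joint past in the limit. So every weak limit of $(X^n,Y^n,W^n)$ is a pair from $(x,x)$, which proves part 2. ∎

When the law is unique, this proof also shows that it depends continuously on $x$. A solution given up to a bounded stopping time can then be continued for all time. We may therefore work with solutions on $[0,\infty)$.

## 3. The vortex: proof of Theorem 1

Identify $\mathbb R^2$ with $\mathbb C$. Put $c=-a+iK$ and $s=\log(1/|x|)$. Near the origin, $b=c/(\bar xs)$. The $L^2$ bound follows by integrating in polar coordinates.

### 3.1. Weak well-posedness

Put $b_k=(1-\vartheta(2^k|x|))\,b$ and $g_k=C/(k|x|)$. For $j\le\infty$ we have $x\cdot b_j\le0$, so $E|X_t|^2\le|X_0|^2+2t$. Also $x\cdot b_j\to0$ as $x\to0$, uniformly in $j$. Hence, for $0<\epsilon\le1$ and $\delta>0$,
$$\begin{aligned}(\tfrac12\Delta+b_j\cdot\nabla)(|x|^2+\delta)^{\epsilon/2}&\ge\epsilon\big(\tfrac\epsilon2+x\cdot b_j\big)(|x|^2+\delta)^{\epsilon/2-1}\\&\ge\tfrac{\epsilon^2}4(|x|^2+\delta)^{\epsilon/2-1}-C_\epsilon .\end{aligned}$$
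Apply Itô's formula and let $\delta\to0$. Every solution with drift $b_j$ and $|X_0|\le R$ satisfies
$$E\int_0^T|X_t|^{\epsilon-2}dt\le C(\epsilon,R,T). \tag{2}$$
So Lemma 4 applies, and solutions spend zero time at the origin.

Moreover, Itô's formula holds for every continuous $v$ that is smooth off $0$ and satisfies $|\nabla v|\le C|x|^{-1/2}$ and $|\Delta v|\le C|x|^{-3/2}$ near $0$. Indeed, the mollifications of $v$ obey the same bounds, and (2) gives dominated convergence.

Let $g\in C_c^\infty$ and $\lambda>0$. We have
$$|b(x)|\le\frac{|c|}{|x|\log(1/\rho)},\qquad \int|x-y|^{-1}|y|^{-3/2}dy=C|x|^{-1/2}.$$
So for small $\rho$, independent of $\lambda$, the map $F\mapsto\nabla R_\lambda*(g+b\cdot F)$ is a contraction in the norm $\sup|x|^{1/2}|F(x)|$. Let $F$ be its fixed point and put $v=R_\lambda*(g+b\cdot F)$.

Then $v$ is bounded and continuous, $\nabla v=F$, and $\lambda v-Lv=g$. By elliptic regularity $v$ is smooth off $0$. Itô's formula gives $E\int_0^\infty e^{-\lambda t}g(X_t)\,dt=v(X_0)$ for every solution. By (F3) the law is unique.

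### 3.2. A harmonic coordinate

Let $\Phi(x)=x\,h(s)$ and $\Phi(0)=0$. In Wirtinger notation, near the origin,
$$\partial\Phi=h-\tfrac12h',\qquad\bar\partial\Phi=-\frac{x}{2\bar x}h',$$
$$L\Phi=2\partial\bar\partial\Phi+b\,\partial\Phi+\bar b\,\bar\partial\Phi=\frac1{\bar x}\Big(\tfrac12h''-h'+\frac{ah'+ch}s\Big).$$
The equation $L\Phi=0$ is Kummer's equation in the variable $2s$. We take the solution $h(s)=2^{-c}\,\mathsf U(-c,2a,2s)$, where $\mathsf U$ is Tricomi's function.

By [DLMF, §§13.2, 13.3, 13.7], $\mathsf U(A,B,t)=t^{-A}(1+O(1/t))$ as $t\to\infty$, and $\partial_t\mathsf U(A,B,t)=-A\,\mathsf U(A+1,B+1,t)$. Therefore
$$h=s^c(1+O(1/s)),\qquad h'=cs^{c-1}(1+O(1/s)),\qquad h''=O(s^{-a-2}). \tag{3}$$
By §3.1, Itô's formula applies to $\Phi(X)$ and to $|X|$ near the origin.

### 3.3. The two-point motion

The generator of a pair is
$$\mathcal L=\tfrac12D\cdot D+b(x)\cdot\nabla_x+b(y)\cdot\nabla_y,\qquad D=\nabla_x+\nabla_y .$$
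Write $r=|x|$, $r'=|y|$, $s'=\log(1/r')$, $z=x-y$, and
$$\ell=r+r',\qquad\sigma=\log\frac1\ell,\qquad\theta=\frac{|z|}\ell,\qquad\Lambda=\frac1{\sigma^2rr'},\qquad U=\Phi(x)-\Phi(y).$$
We work in $\mathcal O=\{x\ne y,\ \ell\le r_0\}$ with $r_0$ small, so that $\sigma$ is large. Derivatives are computed where $rr'\ne0$. Note that $s,s'\ge\sigma$.

We have $|D\ell|^2=\ell^2(1-\theta^2)/(rr')$ and $\mathcal L\ell=\frac{\ell}{2rr'}-\frac a{rs}-\frac a{r's'}$. Hence
$$\mathcal L\sigma^{-m}=\frac{m\sigma^{-m-1}}{rr'}\Big[\frac{\theta^2}2+\frac{(m+1)(1-\theta^2)}{2\sigma}-\frac a\ell\Big(\frac{r'}s+\frac r{s'}\Big)\Big]. \tag{4}$$

**Proposition 5.** *Suppose $\gamma:=(K^2-a^2)/2\ne0$. For small $r_0$ there is a function $H$ on $\mathcal O$ such that*
$$H=\log|z|-a\log\sigma+O(1),\qquad\tfrac14\Lambda\le\gamma^{-1}\mathcal LH\le C\Lambda,\qquad|DH|^2\le C\Lambda .$$
*For any pair, $dH(X,Y)=\mathcal LH\,dt+DH\cdot dW$ while the pair is in $\mathcal O$.*

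*Proof.* **Step 1: the drift of $\log|U|$.** The identity $|z|^2=(r-r')^2+rr'|x/r-y/r'|^2$ and the inequality $|\log(r/r')|\le|r-r'|/\sqrt{rr'}$ give
$$|s-s'|\le\frac{|z|}{\sqrt{rr'}},\qquad\Big|\frac x{\bar x}-\frac y{\bar y}\Big|\le\frac{2|z|}{\sqrt{rr'}}. \tag{5}$$
If $r\ge r'$, write $U=zh(s)+y(h(s)-h(s'))$ and note that $s=\sigma+O(1)$. By (3), (5) and symmetry,
$$U=\sigma^cz\,(1+O(1/\sigma))\quad\text{in }\mathcal O. \tag{6}$$

Put $P=\partial\Phi(x)-\partial\Phi(y)$ and $Q=\bar\partial\Phi(x)-\bar\partial\Phi(y)$. Along a pair, $dU=P\,dW+Q\,d\bar W$ with $dW\,d\bar W=2\,dt$. So
$$\mathcal L\log|U|=-2\operatorname{Re}(PQ/U^2).$$
By (3), (5) and (6),
$$|P|^2+|Q|^2\le C\sigma^{-2a-2}\frac{|z|^2}{rr'}\le C\Lambda|U|^2. \tag{7}$$

Let $w=z/x$, so that $y=x(1-w)$, and suppose $|w|\le\frac12$. Then
$$s-s'=-\tfrac12(w+\bar w)+O(|w|^2),\qquad \frac x{\bar x}-\frac y{\bar y}=\frac x{\bar x}(w-\bar w)+O(|w|^2).$$
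Consequently
$$P=-\tfrac c2\sigma^{c-1}\big(w+\bar w+O(|w|^2+|w|/\sigma)\big),$$
$$Q=-\tfrac c2\sigma^{c-1}\frac x{\bar x}\big(w-\bar w+O(|w|^2+|w|/\sigma)\big).$$
Since $\gamma=-\frac12\operatorname{Re}c^2$, we obtain
$$\Lambda^{-1}\mathcal L\log|U|=\gamma+\tfrac12\operatorname{Re}(c^2\bar w^2/w^2)+O(|w|+1/\sigma).$$

Introduce elliptic coordinates by
$$\zeta:=\frac{x+y}{x-y}=\cosh(\xi+i\eta),\qquad\xi\ge0 .$$
Then $\cosh\xi=\ell/|z|\asymp1+|\zeta|$ and $1/w=(\zeta+1)/2=\frac14e^{\xi+i\eta}(1+O(e^{-\xi}))$. Use the preceding expansion for large $\xi$, and (7) for bounded $\xi$. Throughout $\mathcal O$ this gives
$$\Lambda^{-1}\mathcal L\log|U|=\gamma+\tfrac12\operatorname{Re}(c^2e^{4i\eta})+O(e^{-\xi}+1/\sigma). \tag{8}$$

**Step 2: a corrector.** The operator $D$ leaves $z$ fixed, and $|\zeta^2-1|=4rr'/|z|^2$. So on functions of $\zeta$,
$$D\cdot D=\frac4{|z|^2}\Delta_\zeta=\frac1{rr'}(\partial_\xi^2+\partial_\eta^2).$$
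For a smooth function $p$ to be chosen, put
$$\Psi=\tfrac1{16}(1-\vartheta(\xi))\operatorname{Re}(c^2e^{4i\eta})+\gamma\,p(\xi).$$
The first term cancels the angular term in (8) for $\xi\ge1$. Thus
$$\Lambda^{-1}\big(\mathcal L\log|U|+\tfrac12\sigma^{-2}D\cdot D\Psi\big)=\gamma\big(1+\tfrac12p''(\xi)+\mathcal E\big)+O(1/\sigma), \tag{9}$$
where $|\mathcal E|\le C_1e^{-\xi}$ and $C_1$ does not depend on $p$.

Choose $\xi_1>0$ with $C_1e^{-\xi_1}\le\frac14$. Let $p=2C_1\cosh\xi$ on $[0,\xi_1]$. Continue $p$ smoothly so that $p''\ge-\frac12$ everywhere and $p$ is eventually constant. Then $1+\frac12p''+\mathcal E\ge\frac12$ everywhere.

**Step 3: the remaining terms.** Put $H=\log|U|+\sigma^{-2}\Psi$. The function $\Psi$ is bounded and $|\nabla_\zeta\Psi|\le C/(1+|\zeta|)$. Therefore $|D\Psi|\le C/\ell$ and $|\nabla_x\Psi|\le C/|z|$.

By (5), $|b(x)-b(y)|\le C|z|/(\sigma rr')$. So the first-order part of $\mathcal L\Psi$ satisfies
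$$\big|b(y)\cdot D\Psi+(b(x)-b(y))\cdot\nabla_x\Psi\big|\le\frac C{\sigma rr'} .$$
Also $|D\sigma^{-2}|\le C\sigma^{-3}/\ell$, and (4) gives $|\mathcal L\sigma^{-2}|\le C\Lambda/\sigma$. Hence
$$\mathcal L(\sigma^{-2}\Psi)=\tfrac12\sigma^{-2}D\cdot D\Psi+O(\Lambda/\sigma).$$
The three estimates of the proposition now follow from (6), (9) and (7).

Finally, near $\xi=0$ the function $\Psi$ is a multiple of $\ell/|z|$. So in $\mathcal O$, $H(X,Y)$ is locally a smooth function of the semimartingales $X,Y,|X|,|Y|,\Phi(X),\Phi(Y)$. Neither solution spends time at $0$, so the stated Itô formula holds. ∎

In the next two subsections, $\tau$ is the first time that $|X|+|Y|=r_0$.

### 3.4. The case $|K|>a$

Here $\gamma>0$. Put $S=-H$. For small $r_0$ we have $S\ge\log(1/|z|)\ge\sigma\geq1$.

For a pair started in $\mathcal O$, the process $S(X,Y)$ is a positive local supermartingale until $\tau$ or a collision. It cannot tend to infinity, so there is no collision up to time $\tau$. By convexity,
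$$\mathcal LS^{-1/2}\ge\tfrac\gamma8S^{-3/2}\Lambda .$$

Now use (4) with $m=5/2$.

* If $\theta\le1/\sigma$, then $s,s'\le\sigma+2$. Since $a\ge2$, the bracket in (4) is at most $\frac1{2\sigma^2}+\frac7{4\sigma}-\frac2{\sigma+2}$, which is negative for large $\sigma$.
* If $\theta>1/\sigma$, then $\log(1/|z|)\le\sigma+\log\sigma$, so $S\le2\sigma$. The bracket is at most $1$.

In both cases $\mathcal L\sigma^{-5/2}\le8S^{-3/2}\Lambda$. Therefore $\sigma^{-5/2}-64\gamma^{-1}S^{-1/2}$, stopped at $\tau$, is a bounded supermartingale. For a pair from $(0,y)$ with $0<|y|<r_0$, this gives
$$E\Big(\log\frac1{|X_{t\wedge\tau}|+|Y_{t\wedge\tau}|}\Big)^{-5/2}\le\Big(\log\frac1{|y|}\Big)^{-5/2}+\frac{64}\gamma\,E\Big(\log\frac1{|X_{t\wedge\tau}-Y_{t\wedge\tau}|}\Big)^{-1/2}. \tag{10}$$
In words, the two solutions cannot leave the origin without separating.

Suppose $\mathrm{PU}(0,T)$ holds. Fix $t\le T$ and let $y\to0$. By Lemma 4 the right side of (10) tends to $0$. Hence $P(\tau\le t)\to0$ and $X_t\to0$ in probability. The law of $X$ does not depend on $y$, so $X_t=0$ a.s. for each $t\le T$. This contradicts (2). Thus $\mathrm{PU}(0,T)$ fails for every $T>0$.

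To treat other starting points, we show that the origin is hit. Near $0$ we have $Ls^{1-2a}=0$ and $L|x|^2\ge1$. Let $r_1$ be small and $0<|x|<r_1$. The mean exit time from $B_{r_1}$ is at most $r_1^2$, and the origin is hit before this exit with probability
$$1-\Big(\frac{\log(1/r_1)}{\log(1/|x|)}\Big)^{2a-1}.$$
So, given $T$, there is a disc around $0$ from which the origin is hit within time $T/3$ with probability at least $\frac12$. The drift is bounded outside this disc. By Girsanov's theorem, from any $x$ the disc is reached within time $T/3$ with positive probability.

On the event that the origin is hit by time $2T/3$, continue the solution from the hitting time by a pair that violates $\mathrm{PU}(0,T/3)$. This shows that $\mathrm{PU}(x,T)$ fails. Part 1 of Theorem 1 follows from (F2).

### 3.5. The case $|K|<a$

Here $\gamma<0$. For small $\epsilon\in(0,1)$, the function $V=e^{\epsilon H}$ satisfies $\mathcal LV\le0$ and $V\le|z|^\epsilon$. Extend it by $0$ to the diagonal.

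The function $V_\delta=V\,(1-\vartheta(V/\delta))$ vanishes near the diagonal. By Proposition 5,
$$\mathcal LV_\delta\le CV\Lambda\,\mathbf 1_{\{0<V\le\delta\}}\le C\big(|x|^{\epsilon-2}+|y|^{\epsilon-2}\big)\mathbf 1_{\{0<V\le\delta\}} .$$
Take a pair from $(0,0)$, apply Itô's formula and let $\delta\to0$. By (2) and dominated convergence, $EV(X_{t\wedge\tau},Y_{t\wedge\tau})=0$.

So two solutions that agree at the origin at a stopping time do not split there. They cannot split elsewhere, because $b$ is smooth off the origin. Pathwise uniqueness follows, and (F1) completes the proof of Theorem 1. ∎

## 4. The shears: proof of Theorem 2

Put $\theta_n=2^{-k_n}$ and $A_n=(n/\theta_n)^{1/2}$. The function $f_n$ has period $\pi_n=2^{k_n-n}$, and $\pi_{n+1}$ divides $\pi_n$. Each period contains one bump of width at most $2^{-n}$ and height at most $CA_n$. Writing $\langle\cdot\rangle$ for the mean over a period, we have $\langle f_n^2\rangle=n\|\varphi\|_2^2$.

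The support of $f_n$ fills a fraction at most $\min(1,2^{1-n}/r+\theta_n)$ of any interval of length $r$. Hence
$$\|f_n\|_{q,\beta}\le CA_n\big(2^{-n\min(\beta,1/q)}+\theta_n^{1/q}\big).$$
This is summable in $n$ when $q<2$ and $\beta>0$, which proves the Morrey bounds. The Kato condition follows from $\|b\|_{1,1/4}<\infty$ by summing over dyadic annuli.

### 4.1. Weak well-posedness

Write $[g]=\|g\|_{1,1/4}$. For $\lambda\ge1$, summation over dyadic annuli gives
$$\begin{gathered}\|R_\lambda*|g|\|_\infty+\||\nabla R_\lambda|*|g|\|_\infty\le C\lambda^{-3/8}[g],\qquad\|\nabla R_\lambda*g\|_{C^{3/4}}\le C[g],\\ \sup_x\int_{B_2(x)}|g(y)|\,|x-y|^{-5/4}dy\le C[g].\end{gathered} \tag{11}$$
Define $b_k$ by replacing $f$ with $\sum_{n\le k}f_n$, and put $g_k(x)=\sum_{n>k}(f_n(x_1)+f_n(x_2))$. Then $g_k$ is lower semicontinuous and $[g_k]\to0$.

We use a resolvent argument in the spirit of [BC]. Let $X$ be any solution with drift $b_j$, $j\le\infty$. Let $\tau$ be the first time that $\int_0^t|b_j(X_s)|\,ds=M$, and put $\nu(g)=E\int_0^\tau e^{-\lambda t}g(X_t)\,dt$. For $0\le g\in C_b^\infty$, Itô's formula for $R_\lambda*g$ yields
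$$\nu(g)\le C\lambda^{-3/8}[g]\,\big(1+\nu(|b_j|)\big).$$
Since $\nu(|b_j|)\le M$ and $[g]\le C\|g\|_{L^8}$, the measure $\nu$ is absolutely continuous. Mollification does not increase $[g]$, so by Fatou's lemma the inequality extends to all Borel $g\ge0$.

Take $g=|b_j|$ with $\lambda$ large, absorb the last term, and let $M\to\infty$. We obtain
$$E\int_0^Tg(X_t)\,dt\le C_T[g]\qquad(g\ge0), \tag{12}$$
uniformly in $j$ and $X_0$. So Lemma 4 applies.

Let $|g|\le C(1+|b|)$. By (11), for large $\lambda$ the equation $v=R_\lambda*(g+b\cdot\nabla v)$ has a unique solution in $C_b^1$. It satisfies
$$\lambda v-Lv=g,\qquad\|\nabla v\|_\infty\le C\lambda^{-3/8}[g],\qquad\nabla v\in C^{3/4}.$$
Itô's formula holds for $v$. To see this, mollify and use (12), noting that $\Delta v$ is the sum of a bounded function and a function of arbitrarily small norm $[\,\cdot\,]$. As before, (F3) gives uniqueness in law.

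### 4.2. The Zvonkin map

Apply the last construction to the components of $b$. We obtain a periodic $\chi$ with $\lambda\chi-L\chi=b$. Put $\Phi(x)=x+\chi(x)$, so that
$$d\Phi(X)=\nabla\Phi(X)\,dW+\lambda\chi(X)\,dt .$$
We fix $\lambda$ so large that $\|\nabla\chi\|_\infty\le\varepsilon$, where $\varepsilon\le\frac12$ is an absolute constant chosen in §4.4. From now on, $C$ and $c_1>0$ denote constants that may depend on $\varphi$ and $\lambda$.

Write $z=x-y$, $u=\Phi(x)-\Phi(y)$ and $\Sigma=\nabla\Phi(x)-\nabla\Phi(y)$. Then $|u-z|\le\varepsilon|z|$.

**Lemma 6.** *For $|z|\le\frac12$,*
$$\Sigma=-2\nabla\Phi(x)\begin{pmatrix}0&I_2\\I_1&0\end{pmatrix}+O(|z|),\qquad I_i=\int_{y_i}^{x_i}f .$$

*Proof.* By periodicity we may take $x\in[0,1]^2$. Let $F''=f$ and $\Theta(\zeta)=(F(\zeta_2),F(\zeta_1))$, so that $\Delta\Theta=b$. With $x$ fixed, put $v=\chi+2\nabla\Phi(x)\Theta$. The claim is that $|\nabla v(x)-\nabla v(y)|\le C|z|$. We have
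$$\Delta v=2\lambda\chi-2\big(\nabla\Phi-\nabla\Phi(x)\big)b .$$
Let $v_1$ be the logarithmic potential of the last term restricted to $B_1(x)$. On that disc, $v-v_1$ is bounded and has a Lipschitz Laplacian. So its gradient is Lipschitz on $B_{1/2}(x)$, uniformly in $x$.

Since $\nabla\Phi\in C^{3/4}$,
$$|\nabla v_1(x)-\nabla v_1(y)|\le C\int_{B_1(x)}\frac{|z|}{|\zeta-x|\,|\zeta-y|}\,|\zeta-x|^{3/4}|b(\zeta)|\,d\zeta .$$
Now $|\zeta-x|^{-1/4}|\zeta-y|^{-1}\le|\zeta-x|^{-5/4}+|\zeta-y|^{-5/4}$, so (11) bounds the integral by $C|z|$. ∎

### 4.3. Averaging at scale $2^{-N}$

Let $N$ be large, $m=\lceil20\log_2N\rceil$ and $\varrho=2^{2-N}$. Define a principal part $p_N=\sum_{m<n\le N}f_n$ and an error
$$e_N(t)=1+\sum_{n\le m}\|f_n\|_\infty+\sum_{m<n\le N}\int_{t-\varrho}^{t+\varrho}|f_n'|+\frac1\varrho\sum_{n>N}\int_{t-\varrho}^{t+\varrho}f_n .$$
Both are continuous and have period $\pi_m\le N^{-10}$. By construction,
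$$|I_i-z_ip_N(x_i)|\le\varrho\,e_N(x_i)\qquad\text{if }|z|\le\varrho . \tag{13}$$

We claim that
$$c_1N^2\le\langle p_N^2\rangle\le CN^3,\qquad\langle e_N^2\rangle\le CN. \tag{14}$$
The lower bound for $p_N$ holds because $f_n\ge0$. The upper bound is the triangle inequality. Each of the three sums in $e_N$ has $L^2(0,1)$ norm $O(\sqrt N)$:

* The first is at most $Cm^{3/2}2^{\sqrt m/2}=N^{o(1)}$.
* In the second, the $n$-th term has norm at most $2\varrho\|f_n'\|_2\le C2^{n-N}\sqrt n$.
* In the third, the $n$-th term has mean at most $CA_n\theta_n$ and supremum at most $CA_n(2^{N-n}+\theta_n)$. So its norm is at most $C\sqrt{n(2^{N-n}+\theta_n)}$.

Let $\mathcal A_N=\{2^{-N-1}<|u|<2^{-N+1}\}$. If $u\in\mathcal A_N$, then $|z|\le\varrho\le8|u|$. Lemma 6 and (13) give
$$\begin{gathered}\Sigma=-2\begin{pmatrix}0&u_2\,p_N(x_2)\\u_1\,p_N(x_1)&0\end{pmatrix}+\mathcal R,\\|\mathcal R|\le|u|\sum_{i=1,2}\big(C_0\varepsilon\,p_N(x_i)+Ce_N(x_i)\big),\end{gathered} \tag{15}$$
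where $C_0$ is an absolute constant.

For a pair $(X,Y)$, put $U=\Phi(X)-\Phi(Y)$. For smooth $w$, the drift of $w(U)$ is
$$\mathcal Lw=\tfrac12\operatorname{tr}\big(\Sigma\Sigma^{\mathsf T}\nabla^2w(u)\big)+\lambda\nabla w(u)\cdot\big(\chi(x)-\chi(y)\big),$$
evaluated at $(x,y)=(X,Y)$.

**Lemma 7.** *Let $w\in C_c^\infty(\mathcal A_N)$ satisfy $|u|^j|\nabla^jw|\le1$ for $j=0,1,2$. Let $g$ be $p_N^2$ or $e_N^2$. For every pair, every stopping time $\tau\le1$ and $i=1,2$,*
$$\Big|E\int_0^\tau w(U_t)\big(g(X^{(i)}_t)-\langle g\rangle\big)\,dt\Big|\le CN^{-4}.$$

*Proof.* Let $v$ be the periodic solution of $\frac12v''=g-\langle g\rangle$ with $v(0)=0$. Then $|v|+|v'|\le C\pi_m\langle g\rangle\le CN^{-7}$. Itô's formula for $v(X^{(i)})$, together with (12), gives
$$E\int_0^1g(X^{(i)}_t)\,dt\le CN^3. \tag{16}$$
The drift of the product $w(U)\,v(X^{(i)})$ is
$$w\,(g-\langle g\rangle)+w\,v'b_i+v\,\mathcal Lw+v'\,(\Sigma^{\mathsf T}\nabla w)_i ,$$
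where $b_i$ denotes the $i$-th component of $b(X)$. By (15) and $e_N\ge1$, the last three terms are bounded by
$$CN^{-7}\Big(|b(X)|+\sum_{j=1,2}(p_N^2+e_N^2)(X^{(j)})\Big).$$
The product itself is $O(N^{-7})$. Integrate up to $\tau$, take expectations, and use (12) and (16). ∎

### 4.4. Separation

Put
$$S(u)=-\log(u_1^2+u_2^2)-\log(u_1^4+u_2^4),\qquad\kappa_1=-u_1^2\,\partial_2^2S,\qquad\kappa_2=-u_2^2\,\partial_1^2S .$$
Then $S\asymp N$ on $\mathcal A_N$, and the $\kappa_i$ are smooth off $0$ and homogeneous of degree $0$. Direct computation gives
$$\kappa_1+\kappa_2=\frac{2(u_1^2-u_2^2)^2}{|u|^4}+\frac{8u_1^2u_2^2}{u_1^4+u_2^4}\ge2. \tag{17}$$
The quantity $|u|^2|\nabla^2S|$ is bounded by an absolute constant. So if $\varepsilon$ is a small enough absolute constant, (15) and Young's inequality give, for $u\in\mathcal A_N$,
$$-\mathcal LS\ge J_N:=\sum_{i=1,2}\Big[\big(2\kappa_i(u)-\tfrac12\big)p_N^2(x_i)-Ce_N^2(x_i)\Big].$$
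Replace $p_N^2$ and $e_N^2$ in $J_N$ by their means. By (14) and (17), the result is at least $3\langle p_N^2\rangle-CN\ge c_1N^2$ for large $N$.

Let $\phi(S)$ be either $-S$ or $S^{-1/2}$. Both are convex and decreasing in $S$. Take a smooth dyadic partition of unity $\omega_N(u)=\omega(2^Nu)$, with $\omega_N\geq0$ supported in $\mathcal A_N$. For small $u\ne0$,
$$\mathcal L\phi(S)\ge\sum_N\omega_N\,|\phi'(S)|\,J_N .$$
The weights $\omega_N|\phi'(S)|$ and $\omega_N|\phi'(S)|\kappa_i$ satisfy the hypothesis of Lemma 7, up to a factor independent of $N$.

Let $M$ be large, and take a pair with $0<\delta<|U_0|<2^{-M}$. Let $\tau$ be the minimum of $1$ and the exit time of $|U|$ from $(\delta,2^{-M})$. Apply Itô's formula, and then Lemma 7 for each $N\ge M$. After decreasing $c_1$, we get
$$E\phi(S(U_\tau))-\phi(S(U_0))\ge c_1E\int_0^\tau|\phi'(S(U_t))|\,S(U_t)^2\,dt-CM^{-3}. \tag{18}$$

With $\phi=-S$, this gives $ES(U_\tau)\le S(U_0)+C$. So the probability of exit at $\delta$ tends to $0$ as $\delta\to0$.

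With $\phi=S^{-1/2}$, the left side of (18) is at most $CM^{-1/2}$. The integrand equals $\frac12S^{1/2}$, which is at least a constant times $M^{1/2}$. Hence $E\tau\le C/M$.

Let $\delta\to0$ and use $|U|\asymp|X-Y|$. We conclude that for all small $r$ and **every** pair with distinct starting points,
$$E\big[1\wedge\inf\{t:|X_t-Y_t|\ge r\}\big]\le\frac C{\log(1/r)}. \tag{19}$$

Given $T\in(0,1]$, choose $r$ so that the right side of (19) is at most $T/2$. Then $P(\sup_{t\le T}|X_t-Y_t|\ge r)\ge\frac12$, however close the starting points are. By Lemma 4, $\mathrm{PU}(x,T)$ fails for every $x$. By (F2), Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

**Sufficiency.** The case $q=2$, $\beta<1$ is (B). If $q>2$ and $d\ge3$, use $\|b\|_{q,1}\le\|b\|_{q,\beta}$ and (A). If $q>2$ and $d=2$, then $b$ is uniformly locally in $L^q$. So $\|b\|_{2,2/q}<\infty$, and (B) applies.

**Necessity for $d=2$.** If $q<2$, use Theorem 2 with a small multiple of $\varphi$. If $q=2$ and $\beta=1$, use Theorem 1 with $(a,K)=(2,3)$ and small $\rho$, noting that $\|b\|_{2,1}\le\|b\|_{L^2}$.

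**Necessity for $d\ge3$.** Let $b$ be the corresponding planar example and put $\tilde b(x)=(b(x_1,x_2),0,\dots,0)$. Then $\|\tilde b\|_{q,\beta}\le C_d\|b\|_{q,\beta}$. Weak existence and the failure of every $\mathrm{PU}(x,T)$ carry over by adjoining independent Brownian coordinates.

It remains to check uniqueness in law. Split $X=(X',X'')$ and $W=(W',W'')$ along $\mathbb R^2\times\mathbb R^{d-2}$, so that $X''=X''_0+W''$. Change the measure by the stochastic exponential of $\int\psi\cdot dW''$, where $\psi$ is a deterministic step function of compact support.

Under the new measure $W'$ is still a Brownian motion. By planar uniqueness, the law of $X'$ is unchanged. These exponentials are total in $L^2(\sigma(W''))$, so $X'$ is independent of $W''$. The law of $X$ is therefore unique, and (F2) completes the proof. ∎
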